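\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{{\mathbf e}}
\newcommand{\tx}{{\tilde x}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ul}{{\rm ul}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assums}[theo]{Assumptions}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scalar relaxation shocks: a short proof]{A short proof of the asymptotic behavior of multidimensional scalar relaxation shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Zumbrun proved that a small localized perturbation of a weak,
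spectrally stable planar relaxation shock with scalar equilibrium model is
described for large time by a deformation of the front, which solves a
transverse convection--diffusion equation. We give a short proof that uses no
pointwise Green function bounds. The low-frequency analysis reduces to one
expansion of the resolvent and one Dirichlet integral. The argument also
removes the loss in the decay rate in dimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a new proof of the theorem of Kwon and Zumbrun \cite{KZ}
on the large-time behavior of perturbed planar relaxation shocks.

Consider a \emph{hyperbolic relaxation system} in dimension $d\ge2$,
\begin{equation}\label{main}
U_t+\sum_{j=1}^dF^j(U)_{x_j}=Q(U),\qquad
U=\begin{pmatrix}u\\v\end{pmatrix},\quad
F^j=\begin{pmatrix}f^j\\g^j\end{pmatrix},\quad
Q=\begin{pmatrix}0\\q\end{pmatrix},
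\end{equation}
with $u\in\RR$, $v\in\RR^r$, and the relaxation time absorbed in $q$. The zeros
of $q$ form a curve $v=v_*(u)$, along which $\re\sigma(q_v)<0$. The equilibrium
model is the scalar conservation law with fluxes $f^j_*(u)=f^j(u,v_*(u))$. A
\emph{planar relaxation shock} is a smooth traveling wave joining two distinct
equilibria $U_\pm$. We work in the frame of the wave, where it is a steady
solution $\bar U(x_1)$. We write $x=(x_1,\tx)$, $A^j=dF^j$, $[u]=u_+-u_-$ and
$\ell=[d/2]+2$. A subscript $\pm$ denotes evaluation at $U_\pm$.

Weak profiles were constructed in \cite{Liu,YZ,MZ}. Their multidimensional
stability was first obtained for particular models \cite{HL,HY}, by energy
methods descending from Goodman's work \cite{Go} on scalar viscous shocks. For
the viscous problem, Goodman and Miller \cite{GM} and Hoff and Zumbrun
\cite{HoZ1,HoZ2} identified the leading part of the perturbation as a
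deformation of the front. Kwon and Zumbrun extended this description to
\eqref{main}. Of their hypotheses, we need the following.

\begin{assums}\label{assH}\leavevmode
\begin{itemize}
\item[(H0)] $F^j,Q\in C^{\ell+1}$.
\item[(H1)] $A^1(U)$ is invertible.
\item[(H2)] $a_\pm:=df^1_*(u_\pm)\ne0$.
\item[(H3)] For some $\theta_0>0$ and all $\omega\in\RR^d$,
\[
\re\sigma\Big(dQ-i\sum_j\omega_jA^j\Big)_\pm\le-\theta_0|\omega|^2/(1+|\omega|^2).
\]
\end{itemize}
\end{assums}

The linearized operator about $\bar U$ and its Fourier transform in $\tx$ are
\[
LU=-\sum_{j=1}^d(A^jU)_{x_j}+dQ\,U,\qquad
L_\xi U=-(A^1U)'-iA_\xi U+dQ\,U.
\]
Here $\xi\in\RR^{d-1}$, $A_\xi=\sum_{j\ge2}\xi_jA^j$, and coefficients written
without an argument are evaluated at $\bar U(x_1)$. Let $D(\lambda,\xi)$ be the
Evans function of $L_\xi$; its definition is recalled in Section \ref{s:evans}.

\begin{assums}[Spectral stability]\label{assD}\leavevmode
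\begin{itemize}
\item[(D1)] $D(\lambda,\xi)\ne0$ for $\re\lambda\ge0$, $(\lambda,\xi)\ne(0,0)$.
\item[(D2)] $\partial_\lambda D(0,0)\ne0$.
\item[(D3)] The zero $\lambda_*(\xi)$ of $D(\cdot,\xi)$ with $\lambda_*(0)=0$
satisfies $\re\lambda_*(\xi)\le-c|\xi|^2$ for some $c>0$ and all small $\xi$.
\end{itemize}
\end{assums}

\begin{assums}[Symmetry and coupling]\label{assA}\leavevmode
\begin{itemize}
\item[(A1)] There is a smooth, symmetric, positive definite $A^0(U)$ such that
each $A^0A^j$ is symmetric and $(A^0dQ)_\pm$ is symmetric and negative
semidefinite.
\item[(A2)] There is a real skew-symmetric $K(\omega)$, smooth for $\omega\ne0$
and homogeneous of degree one, such that
\[
\re\Big(|\omega|^2A^0dQ-K(\omega)\sum_j\omega_jA^j\Big)_-\le-\theta_0|\omega|^2.
\]
\end{itemize}
\end{assums}

\begin{rem}\label{conv}
We take \emph{small amplitude} in the usual sense of the existence theory quoted
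in \cite{KZ}: the profile lies in a small neighborhood of the fixed state $U_-$,
on which (H1) holds with a uniform bound. The amplitude is measured by
$\eps:=\sup|\bar U-U_-|$. In (A2), $\re$ denotes the symmetric part, which is
how the condition is used in \cite{KZ}. A matrix $K$ with this property exists
whenever (A1) and (H3) hold \cite{SK}.
\end{rem}

The eigenvalue $\lambda_*(\xi)$ issues from the translation mode $\bar U'$, so
it should govern the motion of the front. We will see that
\begin{equation}\label{series}
\lambda_*(\xi)=-i\tilde\alpha\cdot\xi-\xi^t\tilde\beta\xi+O(|\xi|^3),
\end{equation}
with $\tilde\alpha$ real and $\tilde\beta$ positive definite. Given initial data
$\bar U+U_0$, with $u_0$ the first component of $U_0$, the Taylor polynomial in
\eqref{series} and conservation of mass suggest the displacement
$\delta(\tx,t)$ defined by
\begin{equation}\label{heat}
\delta_t+\tilde\alpha\cdot\nabla_\tx\delta=\dv_\tx(\tilde\beta\nabla_\tx\delta),
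\qquad \delta|_{t=0}=\delta_0:=-[u]^{-1}\int u_0\,dx_1.
\end{equation}

\begin{theo}\label{mainthm}
Fix $U_-$, and let $\bar U$ be a profile of sufficiently small amplitude
satisfying Assumptions \ref{assH}--\ref{assA}. If
\[
\zeta_0:=|(1+|x_1|)U_0|_{L^1}+|U_0|_{H^\ell}
\]
is sufficiently small, then \eqref{main} has a global solution
$\tilde U\in\bar U+C([0,\infty);H^\ell)$ with data $\bar U+U_0$, and for all
$t\ge0$,
\begin{equation}\label{result}
\big|\tilde U(x,t)-\bar U(x_1-\delta(\tx,t))\big|_{L^2(x)}
\le C\zeta_0(1+t)^{-(d-1)/4-1/2}.
\end{equation}
\end{theo}

This contains the main theorem of \cite{KZ}. There the data are small in
$H^{\ell+1}$, and for $d=2$ the exponent is larger by an arbitrarily small
$\sigma>0$.

\subsection{Discussion and open problems}

The proof in \cite{KZ} constructs the resolvent kernel from normal modes and
their duals and continues it to complex $\xi$. It then appeals to the long
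stationary phase analysis of \cite{HoZ2} for pointwise bounds on the Green
function. Kwon \cite{Kw} later treated equilibrium systems, again through
pointwise resolvent bounds. Methods based on norms of the resolvent are also
available \cite{GMWZ,N,SZ}. They bound the distance to the \emph{unperturbed}
front, whose natural rate is $(1+t)^{-(d-1)/4}$, and do not give \eqref{result}.

Our argument needs no kernel for the variable-coefficient problem, and $\xi$
stays real. It has three steps.

First, both equilibrium characteristics enter the shock, so $L_0$ has a spectral
gap in an exponentially weighted space. We solve the resolvent equation with
constant coefficients at $\pm\infty$ and correct the error in that space. This
gives the expansion \eqref{expansion}. The weights go back to Sattinger
\cite{Sat}. Such far-field/core decompositions are used by Beck and Wayne
\cite{BW} for scalar viscous shocks, and by Avery and Scheel \cite{AS} for
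resolvents of fronts.

Second, we prove one decay estimate for all data whose conserved component is a
divergence. It covers the initial perturbation, the flux terms and the
relaxation terms together. The proof begins by inverting $L_0$ on such data, a
device of Kreiss and Kreiss \cite{KK}; see also \cite{GMWZ}. Along a parabolic
contour as in \cite{Z1}, all terms but one can then be estimated in absolute
value. The remaining term is a Dirichlet integral. High frequencies are handled
by a Kawashima energy estimate. That part follows \cite{KZ,Z2} in substance, and
we include its proof.

Third, we put the displacement into the coordinates, as in \cite{MZ,JNRZ}, but
cut it off at distance $\sqrt t$ from the shock. The nonlinear terms then have
$L^1$ norms that are integrable in time for every $d\ge2$.

Apart from the Shizuta--Kawashima theorem in Remark \ref{conv}, we quote only
general facts on ordinary differential equations, eigenvalue perturbation and
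local existence. No result of \cite{KZ,HoZ1,HoZ2} is used. We do not recover
their pointwise bounds, and spectral stability remains a hypothesis. Smallness
of the amplitude enters only through Lemma \ref{profile} and the energy
estimates. It would be interesting to combine the present argument with the
large-amplitude damping estimates of \cite{Z3}.

\section{Preliminaries}

We write $f^u$ for the first component of a vector $f$, and set
\[
\be=(1,0,\dots,0)^t,\quad k=\im\lambda,\quad \rho=(k^2+|\xi|^2)^{1/2},\quad
\gamma=\tfrac{d-1}4+\tfrac12.
\]
Constants $C,c>0$ may depend on the profile. The symbol $O(\eps)$ is reserved
for bounds whose constant depends only on the system and $U_-$.

In the variable $Z=A^1U$, the resolvent equation $(\lambda-L_\xi)U=g$ reads
\begin{equation}\label{ode}
Z'-MZ=g,\qquad M(x_1;\lambda,\xi)=(dQ-\lambda-iA_\xi)(A^1)^{-1}.
\end{equation}
A number $\mu$ is an eigenvalue of the limit $M_\pm(\lambda,\xi)$ exactly when
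\begin{equation}\label{disp}
\lambda\in\sigma(dQ-\mu A^1-iA_\xi)_\pm.
\end{equation}

\subsection{The profile}
The following properties of weak profiles are well known \cite{YZ,MZ}.

\begin{lem}\label{profile}
For $\eps$ small, there is $\eta>0$ such that:
\begin{itemize}
\item[(i)] Zero is a simple eigenvalue of $M_\pm(0,0)$, with left eigenvector
$\be^t$. The other eigenvalues satisfy $|\re\mu|>2\eta$.
\item[(ii)] $|\bar U-U_-|_{W^{\ell+1,\infty}}=O(\eps)$. For $\pm x_1\ge0$, the
derivatives of $\bar U-U_\pm$ of order $0,\dots,\ell+1$ are bounded by
$Ce^{-2\eta|x_1|}$.
\item[(iii)] The Lax inequalities $a_->0>a_+$ hold.
\end{itemize}
\end{lem}

\begin{proof}
The left kernel of $M_\pm(0,0)$ is spanned by $\be^t$. The right kernel is
spanned by $A^1_\pm(1,v_*'(u_\pm))^t$, whose first component is $a_\pm\ne0$. So
zero is simple, and (H3) excludes other imaginary eigenvalues. This proves (i).

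The profile equation $F^1(\bar U)'=Q(\bar U)$ keeps $f^1(\bar U)$ constant. In
the variable $F^1(U)$, the other $r$ equations linearize at $U_\pm$ to the
restriction of $M_\pm(0,0)$ to $\be^\perp$. This restriction is hyperbolic by
(i). Hence $\bar U$ converges exponentially, and differentiating
$\bar U'=A^1(\bar U)^{-1}Q(\bar U)$ gives (ii).

The small eigenvalue of $(dQ-\mu A^1)_\pm$ is $-a_\pm\mu+b_\pm\mu^2+O(\mu^3)$.
Here $b_\pm\ge c$ uniformly by (H3), and $a_\pm=O(\eps)$ because $[f^1_*]=0$.
Thus the restriction has one eigenvalue of size $O(\eps)$, with the sign of
$a_\pm$. By (H3), its other eigenvalues stay a fixed distance from the imaginary
axis. The center manifold theorem, with the wave speed as a parameter, places
the profile on an invariant curve tangent at $U_\pm$ to this small mode. Since
the profile leaves $U_-$ and arrives at $U_+$, (iii) follows.
\end{proof}

\subsection{The Evans function}\label{s:evans}
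We use the following standard fact \cite{Pal,San}. Suppose a continuous matrix
$M(x_1)$ has hyperbolic limits $M_\pm$, with $n_\pm$ unstable eigenvalues. Then
$\partial_{x_1}-M:H^1\to L^2$ is Fredholm of index $n_--n_+$. The solutions of
$Z'=MZ$ that are square integrable at $-\infty$ form a space of dimension
$n_-$, and those square integrable at $+\infty$ form a space of codimension
$n_+$. These spaces depend analytically on parameters if $M$ does.

\begin{lem}\label{slow}
For some $\theta_1>0$, the matrices $M_\pm$ are hyperbolic and $\lambda-L_\xi$
is Fredholm of index zero on
\[
\Lambda=\{(\lambda,\xi):\re\lambda>-\theta_1\min(\rho^2,1)\}.
\]
Near the origin, $M_\pm$ has a simple analytic eigenvalue $\mu_\pm(\lambda,\xi)$
with $\mu_\pm(0,0)=0$ and $\partial_\lambda\mu_\pm(0,0)=-1/a_\pm$, and
\begin{equation}\label{mu}
\pm\re\mu_\pm\ge c(\re\lambda+\theta_1\rho^2)\quad\text{in }\Lambda.
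\end{equation}
\end{lem}

\begin{proof}
Suppose \eqref{disp} holds with $\mu=i\omega_1$ imaginary, and put
$\omega=(\omega_1,\xi)$. The symmetry in (A1) gives $|k|\le C|\omega|$, so
$\rho\le C|\omega|$. Then (H3) shows that $(\lambda,\xi)\notin\Lambda$ if
$\theta_1$ is small. The index is therefore constant on the connected set
$\Lambda$. It vanishes for large real $\lambda$, because $L_\xi$ is
symmetrizable and so generates a $C^0$ semigroup.

The eigenvalue $\mu_\pm$ and its derivative come from Lemma \ref{profile}(i) and
the eigenvectors found in its proof. Its real part does not vanish in $\Lambda$,
and it has sign $\pm$ for $\xi=0$ and small $\lambda>0$. Hence
$\pm\re\mu_\pm\ge0$ on the boundary $\re\lambda=-\theta_1\rho^2$. Since
$\pm\re\partial_\lambda\mu_\pm\ge c$, integration in $\re\lambda$ gives
\eqref{mu}.
\end{proof}

On $\Lambda$, the Evans function $D$ is the determinant at $x_1=0$ of analytic
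bases for the solutions decaying at $+\infty$ and at $-\infty$. Thus
$\lambda-L_\xi$ is invertible exactly when $D\ne0$. We denote its inverse by
$R(\lambda)$.

To continue $D$ to the origin, let
$L^2_\eta=\{h:\cosh(\eta x_1)h\in L^2\}\subset L^1\cap L^2$. Conjugation by the
weight replaces $M_\pm$ by $M_\pm\pm\eta$. Near the origin these matrices are
hyperbolic. By \eqref{mu}, they have as many unstable eigenvalues as $M_\pm$
have in $\Lambda$. So $\lambda-L_\xi$ is Fredholm of index zero on $L^2_\eta$ in
a full neighborhood of the origin. At points of $\Lambda$, the solutions that
lie in $L^2_\eta$ on a half-line are exactly the decaying ones, by equality of
dimensions. The determinant formed from them is the continuation of $D$.

\begin{lem}\label{core}
On $L^2_\eta$, the operator $L_0$ has a bounded right inverse on the subspace
$\{h:\int h^u=0\}$. For small $(\lambda,\xi)$ with $\lambda\ne\lambda_*(\xi)$,
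its perturbation satisfies
\begin{equation}\label{pole}
(\lambda-L_\xi)^{-1}h=\frac{\bar U'}{[u](\lambda-\lambda_*)}\int h^u
+O\Big(1+\frac{|\xi|}{|\lambda-\lambda_*|}\Big)|h|_{L^2_\eta}.
\end{equation}
The eigenvalue $\lambda_*(\xi)$ has an eigenfunction
$\varphi_\xi=\bar U'+O(|\xi|)$ in $L^2_\eta$, and \eqref{series} holds with
$\tilde\alpha_j=[f^j_*]/[u]$.
\end{lem}

\begin{proof}
The kernel of $L_0$ contains $\bar U'$. If it had dimension two or more, the
matrix defining $D(0,0)$ would have corank at least two, contrary to (D2). So
the range has codimension one. It is contained in $\{\int h^u=0\}$, and
therefore equals this subspace. It does not contain $\bar U'$, since $[u]\ne0$.
Hence zero is an isolated simple eigenvalue, with spectral projection
$P_0h=[u]^{-1}\bar U'\int h^u$.

Under the bounded perturbation $-iA_\xi$, such an eigenvalue and its projection
$P_\xi$ vary analytically, and the resolvent on the complementary subspace stays
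bounded \cite[Ch.~VII]{Ka1}. The eigenvalue is a zero of $D(\cdot,\xi)$, so it
is $\lambda_*(\xi)$. This gives \eqref{pole}, with $\varphi_\xi=P_\xi\bar U'$.
To first order, $\lambda_*=-i[u]^{-1}\int(A_\xi\bar U')^u=-i\tilde\alpha\cdot\xi$.
Finally, $\lambda_*(-\xi)=\overline{\lambda_*(\xi)}$, so $\tilde\beta$ is real.
It is positive definite by (D3).
\end{proof}

We now replace $\tx$ by $\tx-\tilde\alpha t$. This subtracts a uniformly bounded
multiple of the identity from each $A^j$, $j\ge2$. It affects neither the
hypotheses nor the conclusion of the theorem. \emph{Henceforth $\tilde\alpha=0$.}

\subsection{Decomposition of the solution operator}
For $\xi\ne0$, let $\Gamma_\xi$ be the contour
\[
\lambda(k)=ik-\theta\min(\rho^2,r_0^2),\qquad k\in\RR,
\]
and let $\Gamma^I_\xi$ be the part where $\rho<r_0$. It is empty if
$|\xi|\ge r_0$. Fix $r_0$ small. For all small $\theta>0$, \eqref{series} shows
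that $\lambda_*(\xi)$ lies to the left of $\Gamma_\xi$ when $0<|\xi|<r_0$. On
$\Gamma^I_\xi$ we have $|\lambda|\le C\rho$, and by \eqref{series} and
\eqref{mu},
\begin{equation}\label{contour}
\pm\re\mu_\pm\ge c\rho^2,\qquad
C|\lambda-\lambda_*|\ge|k|+|\xi|^2\ge c(\rho^2+|\lambda|).
\end{equation}
The value of $\theta$ is fixed in Proposition \ref{HF}. Define
\[
S^I_\xi(t)=\frac1{2\pi i}\int_{\Gamma^I_\xi}e^{\lambda t}R(\lambda)\,d\lambda,
\qquad S^{II}_\xi(t)=e^{tL_\xi}-S^I_\xi(t).
\]

\section{Low-frequency estimates}

In this section $0<|\xi|<r_0$, and all functions depend on $x_1$ alone. Fix a
smooth function $\chi$ equal to $0$ for $x_1\le-1$ and to $1$ for $x_1\ge1$.

\subsection{Expansion of the resolvent}
For $\lambda\in\Gamma^I_\xi$, set $E(y)=e^{-\mu_\pm y}$ for $\pm y\ge0$. Then
$E$ is continuous, $|E|\le1$, and $|E'|\le C\rho$.

\begin{prop}\label{res}
For $\lambda\in\Gamma^I_\xi$ and $g\in L^1$, the equation $(\lambda-L_\xi)U=g$
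has a unique solution $U=R(\lambda)g$ in $L^2$, and in the norm of $L^2$,
\begin{equation}\label{expansion}
R(\lambda)g=\frac{\bar U'}{[u](\lambda-\lambda_*)}\int E(y)g^u(y)\,dy
+O(\rho^{-1})|g|_{L^1}.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness holds because $D\ne0$. Normalize $|g|_{L^1}=1$. Let $\Pi_\pm$ be the
spectral projection of $M_\pm$ for $\mu_\pm$. The decaying fundamental solution
of $\partial_{x_1}-M_\pm$ is
\[
G_\pm(x_1)=\mp{\bf 1}_{\{\pm x_1<0\}}e^{\mu_\pm x_1}\Pi_\pm+G^{\rm fast}_\pm(x_1),
\]
where $|G^{\rm fast}_\pm|\le Ce^{-\eta|x_1|}$ and $\Pi_\pm G^{\rm fast}_\pm=0$.
Put $Z_\pm=G_\pm*g$. By \eqref{contour}, $|Z_\pm|_{L^\infty}\le C$ and
$|Z_\pm|_{L^2}\le C\rho^{-1}$. The function $Z=\chi Z_++(1-\chi)Z_-$ solves
$Z'-MZ=g+h$, with
\begin{equation}\label{h}
h=\chi'(Z_+-Z_-)+\chi(M_+-M)Z_++(1-\chi)(M_--M)Z_-.
\end{equation}
Since $|h|\le Ce^{-2\eta|x_1|}$, Lemma \ref{core} applies to $h$, and
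\[
U=(A^1)^{-1}Z-(\lambda-L_\xi)^{-1}h
\]
is the required solution.

It remains to compute $\int h^u$. The first row of $M_\pm-M$ is
$O(\rho e^{-2\eta|x_1|})$ where it occurs in \eqref{h}, because the first row of
$dQ$ vanishes. So the last two terms contribute $O(\rho)$. By Lemma
\ref{profile}(i), $\be^t\Pi_\pm=\be^t+O(\rho)$, and hence
$\be^tG^{\rm fast}_\pm=\be^t(I-\Pi_\pm)G^{\rm fast}_\pm=O(\rho)$. For
$|x_1|\le1$, it follows that
\[
(Z_+-Z_-)^u(x_1)=-\int E(y-x_1)g^u(y)\,dy+O(\rho)=-\int Eg^u+O(\rho).
\]
Thus $\int h^u=-\int Eg^u+O(\rho)$. Insert this in \eqref{pole}, and use
$\rho/|\lambda-\lambda_*|\le C\rho^{-1}$ from \eqref{contour}.
\end{proof}

The same construction inverts $L_0$ on data in divergence form.

\begin{lem}\label{inverse}
If $f\in L^1$ and $f^u=w'$ with $w\in L^1$, there is a $g$ with $-L_0g=f$ and
$|g|_{L^1}+|g|_{L^2}\le C(|f|_{L^1}+|w|_{L^1})$.
\end{lem}

\begin{proof}
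The function $g_0=w(A^1)^{-1}\be$ obeys the required bound, since
$|w|_{L^\infty}\le|f|_{L^1}$. Also $-L_0g_0=w'\be-dQ\,g_0$. Subtracting this from
$f$, we may assume $f^u=0$.

At $(\lambda,\xi)=(0,0)$ we then have $\Pi_\pm f=0$. So
$Z_\pm=G^{\rm fast}_\pm*f$ solves $Z_\pm'-M_\pm Z_\pm=f$, has zero first
component, and is bounded in $L^1\cap L^\infty$ by $C|f|_{L^1}$. Define $Z$ and
$h$ as above. Then $h^u=0$, so Lemma \ref{core} gives $g_1$ with $-L_0g_1=h$ and
$|g_1|_{L^2_\eta}\le C|f|_{L^1}$. Take $g=(A^1)^{-1}Z-g_1$.
\end{proof}

\subsection{$L^1\to L^2$ bounds}
Integrating the leading term of \eqref{expansion} in absolute value would lose a
logarithm. The next lemma avoids this.

\begin{lem}\label{dirichlet}
Uniformly in $y\in\RR$ and $t\ge0$,
\[
\Big|\int_{\Gamma^I_\xi}\frac{e^{\lambda t}E(y)}{\lambda-\lambda_*}\,d\lambda\Big|
\le Ce^{-c|\xi|^2t}.
\]
\end{lem}

\begin{proof}
Choose the sign so that $\pm y\ge0$. Put $\tau=t+|y|$ and $z=t+y/a_\pm$, and
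write $e^{\lambda(k)t}E(y)=e^{ikz}\phi(k)$. We have $\lambda'(k)=i+O(\rho)$ and
$\partial_\lambda\mu_\pm=-1/a_\pm+O(\rho)$. Together with \eqref{contour}, this
gives
\begin{equation}\label{phi}
|\phi|\le e^{-2c\rho^2\tau},\qquad
|\phi'|\le C\rho\tau|\phi|\le C\tau^{1/2}e^{-c|\xi|^2\tau}.
\end{equation}
Since $k\lambda'-\lambda+\lambda_*=O(\rho^2)$, \eqref{contour} also gives
\[
\frac{\lambda'}{\lambda-\lambda_*}=
\begin{cases}O(|\xi|^{-2}),&|k|\le|\xi|^2,\\
k^{-1}+O(1+|\xi|^2k^{-2}),&|k|>|\xi|^2.\end{cases}
\]
The $O$ terms have bounded integrals in $k$. So it suffices to estimate
$\int e^{ikz}\phi(k)\,dk/k$ over the symmetric set
$|\xi|^2<|k|<(r_0^2-|\xi|^2)^{1/2}$.

The part where $|k|>\tau^{-1/2}$ is $O(e^{-c|\xi|^2\tau})$, by the first bound
in \eqref{phi}. On the rest, the second bound lets us replace $\phi(k)$ by
$\phi(0)$ with an error of the same size. What remains has the form
$2i\phi(0)\int_{k_1}^{k_2}\sin(kz)\,dk/k$, and this Dirichlet integral is
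bounded uniformly in $k_1,k_2,z$.
\end{proof}

\begin{prop}\label{LF}
Let $f\in L^1\cap L^2$ satisfy $f^u=w_1'+|\xi|w_2$ with $w_1,w_2\in L^1$, and
put $\|f\|=|f|_{L^1}+|w_1|_{L^1}+|w_2|_{L^1}$. Then
\[
|S^I_\xi(t)f|_{L^2}\le C(1+t)^{-1/2}e^{-c|\xi|^2t}\|f\|.
\]
\end{prop}

\begin{proof}
By Lemma \ref{inverse}, $f-|\xi|w_2\be=-L_0g$ with $|g|_{L^1\cap L^2}\le C\|f\|$.
Since $L_0=L_\xi+iA_\xi$,
\[
R(\lambda)f=g-\lambda R(\lambda)g+|\xi|R(\lambda)g_1,\qquad
g_1=w_2\be-i|\xi|^{-1}A_\xi g,
\]
and $|g_1|_{L^1}\le C\|f\|$. By \eqref{expansion} and \eqref{contour},
\[
R(\lambda)f=\frac{|\xi|\,\bar U'}{[u](\lambda-\lambda_*)}\int Eg_1^u+O(\|f\|)
\quad\text{in }L^2.
\]
Multiply by $e^{\lambda t}$ and integrate over $\Gamma^I_\xi$. The remainder
contributes at most $C(1+t)^{-1/2}e^{-\theta|\xi|^2t}\|f\|$, because
$|e^{\lambda t}|=e^{-\theta\rho^2t}$. By Lemma \ref{dirichlet}, the first term
contributes at most $C|\xi|e^{-c|\xi|^2t}\|f\|$. Finally,
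$|\xi|e^{-c|\xi|^2t/2}\le C(1+t)^{-1/2}$.
\end{proof}

\section{Damping and high-frequency estimates}

The following energy inequality serves for both the resolvent and the nonlinear
equation.

\begin{lem}\label{energy}
There are $\eps_1,\theta_2,C_0>0$, depending only on the system and $U_-$, with
the following property. Let $\Sigma(x,t)$ and $B^j(x,t)$ be real matrices such
that $\Sigma$ and $\Sigma B^j$ are symmetric and
\[
|\Sigma-A^0_-|+|\nabla_{t,x}\Sigma|+\sum_j\big(|B^j-A^j_-|+|\nabla_xB^j|\big)\le\eps_1.
\]
Then there is a quadratic form $\cE$, uniformly equivalent to
$|\cdot|_{H^1}^2$, such that
\[
\frac d{dt}\cE(V)+\theta_2\cE(V)\le C_0\big(|V|_{L^2}^2+|G|_{H^1}^2\big)
\]
whenever $V,G\in C_tH^1$ and $V_t+\sum_jB^jV_{x_j}-dQ_-V=G$. If the coefficients
do not depend on $\tx$, the same holds, uniformly in $\xi$, for functions
$e^{i\xi\cdot\tx}V(x_1,t)$, with integration in $x_1$ only.
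\end{lem}

\begin{proof}
Let $\cK$ be the self-adjoint Fourier multiplier with symbol $iK(\omega)$. Set
\[
\cE(V)=\sum_{n=1}^d\langle\Sigma V_{x_n},V_{x_n}\rangle-\langle\cK V,V\rangle
+\kappa|V|^2,
\]
where unlabeled norms are in $L^2$. For large $\kappa$, this is equivalent to
$|V|^2_{H^1}$. The following computations are justified by Friedrichs
mollification. Differentiate the equation and integrate by parts, using the
symmetry of $\Sigma B^j$. This gives
\[
\frac12\frac d{dt}\sum_n\langle\Sigma V_{x_n},V_{x_n}\rangle
\le\big\langle|\omega|^2(A^0dQ)_-\hat V,\hat V\big\rangle
+C\big(\eps_1|\nabla V|+|G|_{H^1}\big)|\nabla V|.
\]
Next, $|V_t+\sum_jA^j_-V_{x_j}|\le C(\eps_1|\nabla V|+|V|+|G|)$, so
\[
-\frac12\frac d{dt}\langle\cK V,V\rangle
\le-\re\Big\langle K(\omega)\sum_j\omega_jA^j_-\hat V,\hat V\Big\rangle
+C\big(\eps_1|\nabla V|+|V|+|G|\big)|\nabla V|.
\]
By (A2), the two leading terms add up to at most $-\theta_0|\nabla V|^2$. Also
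$\frac d{dt}|V|^2\le C|V|(|V|_{H^1}+|G|)$. Young's inequality completes the
proof. For the last assertion, the computation is identical, with
$\omega=(\omega_1,\xi)$ and $\xi$ fixed.
\end{proof}

For functions of $x_1$, write $|f|_n=|f|_{H^n}+|\xi|^n|f|_{L^2}$.

\begin{prop}\label{HF}
If $\theta$ is small, then $|S^{II}_\xi(t)f|_{L^2}\le Ce^{-ct}|f|_2$ for all
$\xi\ne0$.
\end{prop}

\begin{proof}
Let $U,f\in H^1$ satisfy $(\lambda-L_\xi)U=f$. Apply Lemma \ref{energy} to
$V=e^{\lambda t+i\xi\cdot\tx}U$, with $B^j=A^j(\bar U)$ and $\Sigma=A^0(\bar U)$.
At $t=0$ we have $\frac d{dt}\cE=2(\re\lambda)\cE$, and by Lemma
\ref{profile}(ii), $|G|_1\le|f|_1+O(\eps)|U|_1$. For $\re\lambda\ge-\theta_2/4$
and small $\eps$, it follows that $|U|_1\le C(|U|_{L^2}+|f|_1)$. The equation
itself gives $(|\lambda|+|\xi|)|U|_{L^2}\le C(|U|_1+|f|_1)$. Hence, for large
$|\lambda|+|\xi|$,
\begin{equation}\label{hfres}
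|U|_{L^2}\le C(1+|\lambda|)^{-1}|f|_1.
\end{equation}
At such points of $\Lambda$, the operator $\lambda-L_\xi$ is injective, and so
invertible. By (D1), it is also invertible, with bounded inverse, near each
compact subset of $\{\re\lambda\ge0\}\setminus\{(0,0)\}$. We may therefore fix
$\theta<1$ so small that $R(\lambda)$ exists on and to the right of $\Gamma_\xi$
for every $\xi\ne0$, and \eqref{hfres} holds there when $\rho\ge r_0$.

Let $f\in H^2$. The inverse Laplace transform formula, together with
$R(\lambda)f=(\lambda+1)^{-1}\big(f+R(\lambda)(L_\xi+1)f\big)$, gives
\[
e^{tL_\xi}f=e^{-t}f+\frac1{2\pi i}\int_{\Gamma_\xi}e^{\lambda t}
R(\lambda)(L_\xi+1)f\,\frac{d\lambda}{\lambda+1}.
\]
Here we moved the contour from a vertical line far to the right, which is
allowed because the integrand is $O(|\lambda|^{-2})$ by \eqref{hfres}. The part
where $\rho\ge r_0$ is bounded by $Ce^{-\theta r_0^2t}|f|_2$. The rest equals
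\[
S^I_\xi(t)f-\frac f{2\pi i}\int_{\Gamma^I_\xi}\frac{e^{\lambda t}}{\lambda+1}\,d\lambda.
\]
The last integral is $O(e^{-\theta r_0^2t})$, as we see by deforming
$\Gamma^I_\xi$ to the segment joining its endpoints.
\end{proof}

We can now state all that we need from the linear theory.

\begin{cor}\label{linear}
{\rm(i)} If $f\in L^1\cap H^2(\RR^d)$ and $f^u=\dv w$ with $w\in L^1$, then
\[
|e^{tL}f|_{L^2}\le C(1+t)^{-\gamma}\big(|f|_{L^1}+|w|_{L^1}\big)+Ce^{-ct}|f|_{H^2}.
\]
{\rm(ii)} If $\psi(\tx,t)$ solves $\psi_t=\dv_\tx(\tilde\beta\nabla_\tx\psi)$ with
data $\psi_0\in L^1\cap H^2$, then
\[
|e^{tL}(\psi_0\bar U')-\psi(t)\bar U'|_{L^2}\le C(1+t)^{-\gamma}|\psi_0|_{L^1\cap H^2}.
\]
\end{cor}

\begin{proof}
Take the Fourier transform in $\tx$. In (i), $\hat f(\cdot,\xi)$ has the form
required in Proposition \ref{LF}, and $\|\hat f\|\le C(|f|_{L^1}+|w|_{L^1})$
uniformly in $\xi$. The bound follows from Propositions \ref{LF} and \ref{HF},
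Plancherel's theorem, and
\[
\big|e^{-c|\xi|^2t}\big|_{L^2(|\xi|<r_0)}\le C(1+t)^{-(d-1)/4}.
\]

In (ii), the frequencies $|\xi|\ge r_0$ contribute $Ce^{-ct}|\psi_0|_{H^2}$. For
$|\xi|<r_0$, put $f_\xi=\bar U'-\varphi_\xi$. Then
\[
e^{tL_\xi}\bar U'-e^{-\xi^t\tilde\beta\xi\,t}\bar U'
=e^{tL_\xi}f_\xi-e^{\lambda_*t}f_\xi
+\big(e^{\lambda_*t}-e^{-\xi^t\tilde\beta\xi\,t}\big)\bar U'.
\]
By Lemma \ref{core}, $f_\xi=O(|\xi|)$ in $L^1\cap L^2$, and the eigenvalue
equation shows that $f_\xi$ is bounded in $H^2$. So Propositions \ref{LF} and
\ref{HF} apply to the first term, with $w_1=0$ and $w_2=f_\xi^u/|\xi|$. The
other two terms are $O(|\xi|e^{-c|\xi|^2t})$ by \eqref{series}. Thus the whole
expression is $O((1+t)^{-1/2}e^{-c|\xi|^2t})$, and we conclude as in (i), using
$|\hat\psi_0|\le C|\psi_0|_{L^1}$.
\end{proof}

\section{Nonlinear decay and asymptotic behavior}

\subsection{The perturbation equations}
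Set
\[
\psi(\tx,t)=\delta(\tx,t+1),\qquad
\Psi(x,t)=e^{-x_1^2/(1+t)}\psi(\tx,t),\qquad J=1+\Psi_{x_1}.
\]
We have $|\delta_0|_{L^1}\le C\zeta_0$. By the standard heat kernel bounds, all
derivatives of $\Psi$, and $\Psi$ itself, are uniformly $O(\zeta_0)$, and
\begin{align}
|\nabla_{t,x}\Psi|_{H^\ell}&\le C\zeta_0(1+t)^{-d/4},\label{Psi1}\\
|(\nabla_{t,x}\Psi)\bar U'|_{H^\ell}+|(\Psi-\psi)e^{-2\eta|x_1|}|_{L^2}
&\le C\zeta_0(1+t)^{-\gamma}.\label{Psi2}
\end{align}
Indeed, $|\psi|_{L^2}\le C\zeta_0(1+t)^{-(d-1)/4}$, each derivative gains at
least $(1+t)^{-1/2}$, and the Gaussian has $L^2$ norm $C(1+t)^{1/4}$. In
\eqref{Psi2}, the exponentially decaying factor replaces the Gaussian in the
$x_1$ integration.

For small $\zeta_0$, the map $x_1\mapsto x_1+\Psi$ is a diffeomorphism. Define
\[
W(x,t)=\tilde U(x_1+\Psi(x,t),\tx,t),\qquad V=W-\bar U.
\]
By the chain rule, \eqref{main} is equivalent to
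\begin{equation}\label{W}
W_t+\sum_jA^j(W)W_{x_j}-Q(W)=b\,W_{x_1},
\end{equation}
where $b=J^{-1}\big(\Psi_t+\sum_j\Psi_{x_j}A^j(W)\big)$. All sums here and below
run over $1\le j\le d$. Write $\Delta F^j=F^j(W)-F^j(\bar U)$ and
$\Delta Q=Q(W)-Q(\bar U)$.

We use the uniformly local spaces $H^n_\ul$, normed by
$\sup_y|a|_{H^n(B(y,1))}$, and their usual calculus \cite{Ka2}. For $n>d/2$,
$H^n_\ul$ is an algebra that acts boundedly on $H^n$. For $\Phi\in C^\ell$ and
small $V$,
\begin{equation}\label{moser}
|\Phi(\bar U+V)-\Phi(U_-)|_{H^\ell_\ul}=O(\eps+|V|_{H^\ell}),
\end{equation}
and $\Phi(\bar U+V)\to\Phi(\bar U)$ in $H^\ell_\ul$ as $V\to0$ in $H^\ell$.

\begin{lem}\label{pert}
The function $Y=JV-\Psi\bar U'$ satisfies
\[
(\partial_t-L)Y=N^0+\sum_jN^j_{x_j},\qquad (N^0)^u=0.
\]
There is a nondecreasing function $\nu$ with $\nu(0+)=0$ such that, for
$0\le j\le d$ and small $|V|_{H^\ell}$,
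\begin{align}
|N^j|_{W^{1,1}}&\le C\big(|V|_{H^\ell}+|\nabla_{t,x}\Psi|_{H^\ell}\big)|V|_{H^\ell},\label{N1}\\
|N^j|_{H^3}&\le\nu\big(|V|_{H^\ell}+\zeta_0\big)|V|_{H^\ell}.\label{N2}
\end{align}
\end{lem}

\begin{proof}
Since $L\bar U'=0$, we have
$(\partial_t-L)(\Psi\bar U')=\Psi_t\bar U'+\sum_j\Psi_{x_j}A^j\bar U'$. Multiply
\eqref{W} by $J$, use the profile equation, and add
$J_tV+\sum_jJ_{x_j}\Delta F^j$ to both sides. The result is
\begin{multline*}
(JV)_t+\sum_j(J\Delta F^j)_{x_j}-J\Delta Q\\
=(\partial_t-L)(\Psi\bar U')+\Big(\Psi_tV+\sum_j\Psi_{x_j}\Delta F^j\Big)_{x_1}.
\end{multline*}
This is the stated equation, with $N^0=J(\Delta Q-dQ\,V)$ and
$N^j=-J(\Delta F^j-A^jV)$, except that $N^1$ also contains the last bracket.
Taylor's formula and the Cauchy--Schwarz inequality give \eqref{N1}. For
\eqref{N2}, recall that $\ell\ge3$, and write
\[
\Delta F^j-A^jV=\int_0^1\big(A^j(\bar U+\tau V)-A^j(\bar U)\big)\,d\tau\;V.
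\]
The integral tends to zero in $H^\ell_\ul$ as $V\to0$ in $H^\ell$. The same
argument applies to $N^0$, and \eqref{Psi1} controls the bracket.
\end{proof}

\begin{lem}\label{data}
We have $|V(0)|_{H^\ell}\le C\zeta_0$. Moreover $Y(0)=f-\psi(0)\bar U'$, where
$f^u=\dv w$ and $|f|_{L^1\cap H^2}+|w|_{L^1}\le C\zeta_0$.
\end{lem}

\begin{proof}
At $t=0$, $V=U_0(x_1+\Psi,\tx)+\bar U(x_1+\Psi)-\bar U(x_1)$. Thus $V$ and
$f=JV+(\psi-\Psi)\bar U'$ are $O(\zeta_0)$ in $H^\ell$ and in
$L^1((1+|x_1|)dx)$. Also
\[
Y(0)=JU_0(x_1+\Psi,\tx)
+\partial_{x_1}\int_{x_1}^{x_1+\Psi}\big(\bar U(z)-\bar U(x_1)\big)\,dz,
\]
so $\int Y^u(0)\,dx_1=\int u_0\,dx_1=-[u]\delta_0$. Consequently
\[
m:=\int f^u\,dx_1=[u]\big(\delta(\cdot,1)-\delta_0\big)=\dv_\tx p,\qquad
p=[u]\int_0^1\tilde\beta\nabla_\tx\delta\,dt.
\]
Here $|p|_{L^1}\le C\zeta_0\int_0^1t^{-1/2}dt$. Take $(w_2,\dots,w_d)=\chi'p$
and $w_1=\int_{-\infty}^{x_1}(f^u-\chi'm)$. The last integrand has mean zero in
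$x_1$, so $|w_1|_{L^1}\le|x_1(f^u-\chi'm)|_{L^1}\le C\zeta_0$.
\end{proof}

\begin{lem}[Damping estimate]\label{damping}
For small $\zeta_0$, \eqref{W} has a local solution with $V\in C_tH^\ell$. It
continues as long as $|V|_{H^\ell}\le\eps$, and during this time
\[
|V(t)|_{H^\ell}^2\le Ce^{-ct}\zeta_0^2
+C\int_0^te^{-c(t-s)}\big(|V(s)|_{L^2}^2+\zeta_0^2(1+s)^{-2\gamma}\big)\,ds.
\]
\end{lem}

\begin{proof}
To avoid using more smoothness than (H0) provides, we take the normal flux as
the unknown. Let $Z=(A^1_-)^{-1}\Delta F^1$ and $T=(A^1_-)^{-1}A^1(W)$. Then
$W_t=T^{-1}Z_t$, $W_{x_j}=T^{-1}Z_{x_j}$ for $j\ge2$, and
$W_{x_1}=T^{-1}Z_{x_1}+A^1(W)^{-1}Q(\bar U)$. Since $Q(\bar U)=A^1\bar U'$,
\eqref{W} becomes
\begin{equation}\label{Z}
Z_t+\sum_jB^jZ_{x_j}=T\Delta Q+Tb\,A^1(W)^{-1}A^1(\bar U)\bar U',
\end{equation}
where $B^1=T(A^1(W)-b)T^{-1}$ and $B^j=TA^j(W)T^{-1}$ for $j\ge2$. This system
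is symmetrized by $\Sigma=(T^{-1})^tA^0(W)T^{-1}$. Its coefficients lie in
$H^\ell_\ul$, its right side lies in $H^\ell$, and $\ell>d/2+1$. By the local
theory of quasilinear symmetric hyperbolic systems \cite{Ka2}, it has a unique
solution in $C_tH^\ell\cap C^1_tH^{\ell-1}$, which continues while its $H^\ell$
norm remains small.

Suppose $|V|_{H^\ell}\le\eps$, and take $\zeta_0$ so small that
$|\nabla_{t,x}\Psi|_{H^\ell}\le\eps$. By \eqref{moser} and the mean value
formula,
\[
Z=(I+O(\eps))V,\qquad T\Delta Q=(dQ_-+O(\eps))Z,\qquad B^j=A^j_-+O(\eps),
\]
and $\Sigma=A^0_-+O(\eps)$, where each $O(\eps)$ is a matrix of that size in
$H^\ell_\ul$. Also $|W_t|_{L^\infty}=O(\eps)$ by \eqref{W}. Hence Lemma
\ref{energy} applies to $\partial_x^\alpha Z$ for $|\alpha|\le\ell-1$. Its source
$G_\alpha$ consists of the commutators $-[\partial_x^\alpha,B^j]Z_{x_j}$, the
term $\partial_x^\alpha(T\Delta Q-dQ_-Z)$, and $\partial_x^\alpha$ of the last
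term in \eqref{Z}. Since $\ell-1>d/2$, the product estimates and \eqref{Psi2}
give
\[
|G_\alpha|_{H^1}\le O(\eps)|Z|_{H^\ell}+C\zeta_0(1+t)^{-\gamma}.
\]
Let $\cE_\ell=\sum_{|\alpha|\le\ell-1}\cE(\partial_x^\alpha Z)$, which is
equivalent to $|V|_{H^\ell}^2$. Sum the energy inequalities and use
$|Z|_{H^{\ell-1}}^2\le\eps|Z|_{H^\ell}^2+C|Z|_{L^2}^2$. For small $\eps$ we
obtain
\[
\frac d{dt}\cE_\ell+\frac{\theta_2}2\cE_\ell
\le C\big(|V|_{L^2}^2+\zeta_0^2(1+t)^{-2\gamma}\big).
\]
Gronwall's inequality and Lemma \ref{data} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Define
\[
\zeta(t)=\sup_{0\le s\le t}(1+s)^\gamma|V(s)|_{H^\ell},
\]
and work on an interval where $\zeta$ is small; in particular $\zeta\le\eps$. By
Lemmas \ref{pert} and \ref{data} and Duhamel's formula,
\begin{multline*}
JV(t)=(\Psi-\psi)\bar U'+\big(\psi(t)\bar U'-e^{tL}(\psi(0)\bar U')\big)+e^{tL}f\\
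+\int_0^te^{(t-s)L}\Big(N^0+\sum_jN^j_{x_j}\Big)(s)\,ds.
\end{multline*}
The first three terms are bounded in $L^2$ by $C\zeta_0(1+t)^{-\gamma}$, by
\eqref{Psi2} and Corollary \ref{linear}. The first component of the source is a
divergence, so Corollary \ref{linear}(i) also applies under the integral. By
\eqref{Psi1}, \eqref{N1}, \eqref{N2} and $\gamma\ge d/4$, the integral is at
most
\begin{multline*}
C(\zeta+\zeta_0)\zeta\int_0^t(1+t-s)^{-\gamma}(1+s)^{-\gamma-d/4}\,ds\\
+C\nu(\zeta+\zeta_0)\zeta\int_0^te^{-c(t-s)}(1+s)^{-\gamma}\,ds,
\end{multline*}
where $\zeta=\zeta(t)$. Since $\gamma+d/4\ge5/4>1$, both integrals are
$O((1+t)^{-\gamma})$. We may assume $\nu(z)\ge z$. Then
\[
|V(t)|_{L^2}\le C\big(\zeta_0+\nu(\zeta+\zeta_0)\zeta\big)(1+t)^{-\gamma},
\]
and Lemma \ref{damping} gives
\[
\zeta(t)\le C_1\zeta_0+C_1\nu\big(\zeta(t)+\zeta_0\big)\zeta(t).
\]
Enlarge $C_1$ so that $\zeta(0)\le C_1\zeta_0$. For small $\zeta_0$, continuity
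of $\zeta$ yields $\zeta(t)\le2C_1\zeta_0$ throughout. Hence the solution is
global, and $|V(t)|_{H^\ell}\le2C_1\zeta_0(1+t)^{-\gamma}$.

It remains to return to the original variables. At $X=(x_1+\Psi,\tx)$,
\[
\tilde U(X,t)-\bar U(X_1-\psi)=V(x,t)+\bar U(x_1)-\bar U(x_1+\Psi-\psi).
\]
The Jacobian $J$ is close to one, so \eqref{Psi2} gives \eqref{result} with
$\psi$ in place of $\delta$. Finally,
\[
|\bar U(x_1-\psi)-\bar U(x_1-\delta)|_{L^2(x)}
\le|\bar U'|_{L^2}\,|\delta(\cdot,t+1)-\delta(\cdot,t)|_{L^2}.
\]
For $t\ge1$, the last factor is at most $C\zeta_0t^{-(d-1)/4-1}$. For $t\le1$,
it is at most $2|\delta_0|_{L^2}$. Splitting $\int u_0\,dx_1$ at $|x_1|=z$ and
optimizing in $z$ gives
\[
|\delta_0|^2\le C|u_0|_{L^\infty}\int|x_1u_0|\,dx_1,
\]
so $|\delta_0|_{L^2}\le C\zeta_0$. This proves \eqref{result}.\qed

\end{document}
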